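\documentclass[12pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CEP}{\mathsf{C_{=}P}}
\newcommand{\SP}{\#\mathsf{P}}

\title{A Dichotomy for Antipodes of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the cancellation-free antipode formula of Benedetti, Hallam and Machacek from simplicial complexes to \emph{flag hypergraphs}, and we show that this is the exact range of the formula. We then prove that no other formula does better. If a hereditary class of hypergraphs is closed under a weak gluing operation and has one member that is not flag, then its antipode has no cancellation-free formula definable in monadic second-order logic. It has one whose terms can be verified in polynomial time if and only if $\NP=\PP$. In these two senses the antipode problem for hypergraphs has a negative answer.
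\end{abstract}

\section{Introduction}

The antipode of a graded connected Hopf algebra is given by Takeuchi's alternating sum~\cite{Tak}, in which most terms usually cancel. The \emph{antipode problem} asks for a description of what survives. Humpert and Martin~\cite{HM} solved it for graphs in terms of flats and acyclic orientations, and other proofs appear in~\cite{BS,AA}. Benedetti, Hallam and Machacek~\cite[Theorem 4]{BHM} extended the solution to simplicial complexes.

Both Hopf algebras lie in the Hopf algebra of hypergraphs of~\cite{GSJ}. Benedetti and Bergeron~\cite{BB} showed that hypergraphs govern the antipodes of all commutative and cocommutative linearized Hopf monoids. They wrote each coefficient as a signed sum over acyclic orientations of a hypergraph, a sum that has no cancellation when this hypergraph is a graph. Benedetti, Bergeron and Machacek~\cite{BBM} interpreted the coefficients as Euler characteristics, and pointed out that the signed sum does not solve the antipode problem. Foissy~\cite{F23,F26} expresses each coefficient as the value at $-1$ of the chromatic polynomial of a hypergraph. This collects like terms, but it does not say whether a coefficient is positive, negative or zero. (The hypergraph Hopf monoid of~\cite{AA} has a different coproduct.)

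In this paper we determine how far the theorem of~\cite{BHM} extends. Call a hypergraph \emph{flag} if the edges properly contained in any one edge divide it into at most two connected components. Every simplicial complex is flag in this sense. Theorem~\ref{thm:flag} gives a cancellation-free formula for the antipode of a flag hypergraph, in terms of acyclic orientations of ordinary graphs. It also shows that the formula holds on no larger class closed under induced subhypergraphs.

One may still hope that a different formula works for all hypergraphs. Our main result, Theorem~\ref{thm:main}, rules this out, and it does so for every class that is closed under induced subhypergraphs and under gluing along at most two distant vertices. Either such a class consists of flag hypergraphs, or its antipode coefficients encode arbitrary differences of counting functions. In the second case we prove, with no complexity assumption, that no cancellation-free formula is definable in monadic second-order logic. We also prove that a cancellation-free formula verifiable in polynomial time exists exactly when $\NP=\PP$, an equality that would collapse the polynomial hierarchy to $\NP$.

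The proofs draw on several earlier ideas. Ikenmeyer, Pak and Panova~\cite{IPP} used the hardness of a vanishing problem to exclude a combinatorial interpretation for symmetric group characters. We reach independence polynomials through an identity of Zhang and Dong~\cite{ZD}. Our encoding of Boolean formulas is in the spirit of Roune and S\'aenz de Cabez\'on~\cite{RS}, and hardness results for the signs of Tutte and independence polynomials appear in~\cite{GJ,BGGS}. The use of regular languages to disprove definability is standard; see~\cite{KM}.

Section~\ref{sec:basics} recalls the Hopf algebra of hypergraphs and the known expression for its antipode. Section~\ref{sec:flag} treats flag hypergraphs, and Section~\ref{sec:range} proves the dichotomy. In Section~\ref{sec:color} we apply the same method to the $(-1)$-color theorem of~\cite{BHM}.

\section{A Hopf algebra of hypergraphs}\label{sec:basics}

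\subsection{Hypergraphs}

A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ and a set $E$ of subsets of $V$, called \emph{edges}, each having at least two elements. It is \emph{$k$-uniform} if every edge has $k$ elements. The two-element edges form a graph $H^{(1)}$ on $V$. For $T\subseteq V$, the \emph{induced subhypergraph} $H_T$ has vertex set $T$ and all the edges contained in $T$. For $F\subseteq E$ we put $H_{V,F}=(V,F)$.

The \emph{distance} between two distinct vertices is the least number of edges in a chain of successively intersecting edges from one to the other. It is infinite if there is no such chain. This defines connected components, which we regard as sets of vertices. We write $c(F)$ for the number of components of $H_{V,F}$.

Let $\HH$ be the $\mathbb{Q}$-vector space whose basis is the set of isomorphism classes of hypergraphs. It is a graded connected Hopf algebra~\cite{GSJ}, with disjoint union $\uplus$ as product and with coproduct
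$$
\Delta(H)=\sum_{T\subseteq V}H_T\otimes H_{V\setminus T}.
$$
We identify a simplicial complex with the hypergraph of its faces of positive dimension. The Hopf algebra of~\cite{BHM} is then a Hopf subalgebra of $\HH$. Takeuchi's formula for the antipode reads
\begin{equation}\label{eq:tak}
S(H)=\sum_{(V_1,\dots,V_\ell)}(-1)^{\ell}\,H_{V_1}\uplus\cdots\uplus H_{V_\ell},
\end{equation}
where the sum is over ordered partitions of $V$ into nonempty blocks. We write $[J]S(H)$ for the coefficient in $S(H)$ of the isomorphism class of a hypergraph $J$.

\subsection{Flats and colorings}

A set $F\subseteq E$ is a \emph{flat} if it contains every edge of $H$ that lies inside a component of $H_{V,F}$. Let $\F(H)$ be the set of flats. For a flat $F$, the vertices of the \emph{contraction} $H/F$ are the components of $H_{V,F}$. Each $e\in E\setminus F$ gives an edge of $H/F$, namely the set of components that $e$ meets.

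A coloring of $V$ is \emph{proper} if no edge is monochromatic. The \emph{chromatic polynomial} $\chi(H;t)$ counts proper colorings with $t$ colors. For a graph $G$ on $n$ vertices, Stanley~\cite{Sta} proved that
\begin{equation}\label{eq:stanley}
\chi(G;-1)=(-1)^n a(G),
\end{equation}
where $a(G)\geq 1$ is the number of acyclic orientations of $G$.

The following lemma is known; see~\cite{F23}, \cite[Proposition 7.2.29]{F26} and, in terms of orientations,~\cite{BB}. We include its short proof.

\begin{lem}\label{lem:coef}
For every hypergraph $H$,
$$
S(H)=\sum_{F\in\F(H)}\chi(H/F;-1)\,H_{V,F}.
$$
\end{lem}

\begin{proof}
View an ordered partition with $\ell$ blocks as a surjective coloring $V\to\{1,\dots,\ell\}$. Its term in~\eqref{eq:tak} is $(-1)^\ell H_{V,F}$, where $F$ is the set of monochromatic edges. The coloring is constant on the components of $H_{V,F}$, so $F$ is a flat. The colorings that produce a given flat $F$ correspond to the proper colorings of $H/F$. If $b_\ell$ of these are surjective onto $\{1,\dots,\ell\}$, then $\chi(H/F;t)=\sum_\ell b_\ell\binom{t}{\ell}$. Setting $t=-1$ gives $\sum_\ell(-1)^\ell b_\ell$, as required.
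\end{proof}

\section{A cancellation-free formula for flag hypergraphs}\label{sec:flag}

For an edge $e$ of $H$, let $\partial e$ be the hypergraph obtained from $H_e$ by removing the edge $e$ and keeping all vertices.

\begin{definition}
The \emph{width} of $e$ is the number of components of $\partial e$. A hypergraph is \emph{flag} if all its edges have width at most two.
\end{definition}

The name is borrowed from the flag building sets of~\cite{PRW}, in which every non-singleton member is a disjoint union of two members. It does not refer to clique complexes. The condition can be tested in polynomial time, and it passes to induced subhypergraphs.

\begin{thm}\label{thm:flag}
If $H$ is a flag hypergraph, then
\begin{equation}\label{eq:flag}
S(H)=\sum_{F\in\F(H)}(-1)^{c(F)}\,a\big((H/F)^{(1)}\big)\,H_{V,F},
\end{equation}
and isomorphic terms have the same sign. Conversely, if~\eqref{eq:flag} holds for every induced subhypergraph of $H$, then $H$ is flag.
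\end{thm}

\begin{proof}
Let $H$ be flag, let $F$ be a flat and let $e\in E\setminus F$. Choose an inclusion-minimal edge $e'\in E\setminus F$ with $e'\subseteq e$. All edges of $\partial e'$ belong to $F$, so each component of $\partial e'$ lies in a component of $H_{V,F}$. Hence $e'$ meets at most two components of $H_{V,F}$. It meets exactly two, because $F$ is a flat and $e'\notin F$.

Thus every edge of $H/F$ contains an edge of the graph $(H/F)^{(1)}$, and the two have the same proper colorings. Formula~\eqref{eq:flag} now follows from Lemma~\ref{lem:coef} and~\eqref{eq:stanley}. The sign of a term depends only on its number of components.

For the converse, suppose that $e$ has width $k\geq3$. The edges of $\partial e$ form a flat $F$ of $H_e$. No other flat of $H_e$ gives a hypergraph isomorphic to $\partial e$, since such a flat must avoid $e$ and have $|F|$ edges. The contraction $H_e/F$ is a single edge on $k$ vertices, with chromatic polynomial $t^k-t$. So $[\partial e]S(H_e)=(-1)^k+1$, whereas~\eqref{eq:flag} would give $(-1)^k$.
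\end{proof}

In a simplicial complex $\Gamma$, two-element edges have width two and larger edges have width one. The flats of $\Gamma$ correspond to those of its $1$-skeleton $\Gamma^{(1)}$, and $(\Gamma/F)^{(1)}$ is the corresponding contraction of $\Gamma^{(1)}$. Hence Theorem~\ref{thm:flag} contains~\cite[Theorem 4]{BHM}.

\begin{ex}
Let $H$ have vertices $1,2,3,4$ and edges $12$, $123$, $34$. It is flag, but it is not a simplicial complex. Its flats are listed in Table~\ref{tab}, and they give
$$
S(H)=4\,\overline{K_4}-6\,(K_2\uplus\overline{K_2})+2\,(K_2\uplus K_2)+2\,(H_{\{1,2,3\}}\uplus K_1)-H,
$$
where $K_n$ is the complete graph and $\overline{K_n}$ is its complement.
\end{ex}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$F$ & $\emptyset$ & $12$ & $34$ & $12,34$ & $12,123$ & $12,123,34$\\ \hline
$c(F)$ & 4 & 3 & 3 & 2 & 2 & 1\\ \hline
$a((H/F)^{(1)})$ & 4 & 4 & 2 & 2 & 2 & 1\\ \hline
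\end{tabular}
\caption{The flats of a flag hypergraph.}\label{tab}
\end{table}

\begin{ex}
Let $P$ be a finite poset and $o$ a new element. Let $H$ have vertex set $V=P\cup\{o\}$ and edges $e_p=\{o\}\cup\{q:q\leq p\}$ for $p\in P$. The components of $\partial e_p$ are $\{p\}$ and $e_p\setminus\{p\}$, so $H$ is flag. Its flats are the sets $F_Q=\{e_p:p\in Q\}$, where $Q$ is an order ideal. The edges of $(H/F_Q)^{(1)}$ form a star whose leaves are the minimal elements of $P\setminus Q$. Therefore
$$
S(H)=\sum_{Q}(-1)^{|P\setminus Q|+1}\,2^{|\min(P\setminus Q)|}\,H_{V,F_Q}.
$$
Every finite distributive lattice is thus the lattice of flats of a flag hypergraph. For a simplicial complex this lattice is always geometric.
\end{ex}

\begin{rem}
The reduction of~\cite{BB,F26} carries Theorem~\ref{thm:flag} to any connected, commutative and cocommutative Hopf monoid in set species. For an element $x$ on $V$, let $H(x)$ have as edges the sets $T$ with $|T|\geq2$ such that the restriction $x|_T$ is indecomposable. A restriction of a product is the product of the restrictions, so the indecomposable factors of $x|_T$ are supported on the components of $H(x)_T$. The proof of Lemma~\ref{lem:coef} then applies to $x$, with $H_{V,F}$ replaced by the product of the restrictions of $x$ to the components of $H(x)_{V,F}$. Hence~\eqref{eq:flag} holds for $x$ whenever $H(x)$ is flag. This is the case for all $x$ if every indecomposable element on two or more points restricts to indecomposable elements on both blocks of some two-block partition.
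\end{rem}

\section{The range of cancellation-free formulas}\label{sec:range}

\subsection{Admissible classes}

Classes of hypergraphs are assumed to be nonempty and closed under isomorphism.

\begin{definition}
Let $g\geq2$. A union $H_1\cup H_2$ is a \emph{$g$-gluing} if $H_1$ and $H_2$ share at most one vertex, or share exactly two vertices whose distance is at least $g$ both in $H_1$ and in $H_2$. A class is \emph{admissible} if it is closed under induced subhypergraphs and, for some $g$, under $g$-gluings.
\end{definition}

An admissible class spans a Hopf subalgebra of $\HH$. Examples include graphs, simplicial complexes, all hypergraphs, $k$-uniform hypergraphs, linear hypergraphs, and hypergraphs with no cycle shorter than a given length. Flag hypergraphs also form an admissible class. Indeed, in a $2$-gluing no edge of one piece lies inside an edge of the other, so widths do not change.

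Next we say what counts as a solution of the antipode problem. A \emph{cancellation-free formula} for a class $\C$ gives, for each $H\in\C$, an identity
\begin{equation}\label{eq:cf}
S(H)=\sum_{w\in W(H)}\varepsilon(w)\,m(w)\,J(w).
\end{equation}
Here $W(H)$ is a finite set, $\varepsilon(w)=\pm1$, $m(w)$ is a positive rational number and $J(w)$ is a hypergraph. We require that $\varepsilon(w)=\varepsilon(w')$ whenever $J(w)\cong J(w')$. Such an identity can always be obtained by collecting terms, so the problem is to describe the terms explicitly. We consider two standard meanings of ``explicitly''.

\begin{definition}
The formula~\eqref{eq:cf} is \emph{verifiable} if the elements of $W(H)$ are strings of length polynomial in the size of $H$, and a polynomial-time algorithm, given $H\in\C$ and a string $w$, decides whether $w\in W(H)$ and computes $\varepsilon(w)$ and $J(w)$. Hypergraphs are given by their lists of vertices and edges.

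The formula is \emph{definable} if there is a monadic second-order formula $\theta(F,X_1,\dots,X_r)$ with the following property. For every $H\in\C$ and every linear order on $V\sqcup E$, an identity~\eqref{eq:cf} holds in which $W(H)$ is the set of tuples $w=(F,X_1,\dots,X_r)$ satisfying $\theta$, with $F\subseteq E$ and $X_i\subseteq V\sqcup E$, and $J(w)=H_{V,F}$. The formula $\theta$ may use the order, the incidence relation and membership in $V$, and may quantify over elements and subsets of $V\sqcup E$.
\end{definition}

Monadic second-order logic can describe flats, acyclic orientations, spanning forests and broken circuits. Neither notion restricts the multiplicities $m(w)$, and the second does not ask for a description of the signs. This makes the negative results below stronger.

We recall some complexity classes from~\cite{FFK}. The class $\GapP$ consists of the differences of two functions in $\SP$. The classes $\PP$ and $\CEP$ consist of the languages $\{z:f(z)>0\}$ and $\{z:f(z)=0\}$, respectively, for $f\in\GapP$. Since $\NP\cup\coNP\subseteq\PP$, the equality $\NP=\PP$ would imply $\NP=\coNP$.

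\begin{thm}\label{thm:main}
For an admissible class $\C$, the following are equivalent.
\begin{itemize}
\item[(a)] Every member of $\C$ is flag.
\item[(b)] Formula~\eqref{eq:flag} holds for every $H\in\C$.
\item[(c)] $(-1)^{c(F)}[H_{V,F}]S(H)\geq0$ for all $H\in\C$ and $F\in\F(H)$.
\item[(d)] $[H_{V,F}]S(H)\neq0$ for all $H\in\C$ and $F\in\F(H)$.
\item[(e)] $\C$ has a definable cancellation-free formula.
\end{itemize}
Moreover, $\C$ has a verifiable cancellation-free formula if and only if (a) holds or $\NP=\PP$.
\end{thm}

The proof occupies the rest of this section. We first show that a single edge of width at least three produces all $3$-uniform hypergraphs as contractions. We then study the chromatic polynomials of these at $-1$.

\subsection{Contractions in an admissible class}

Since $\HH$ is spanned by isomorphism classes, different flats may contribute to the same coefficient. The construction below is designed to prevent this.

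\begin{lem}\label{lem:transfer}
Let $\C$ be an admissible class with a member that is not flag. From a $3$-uniform hypergraph $L$ one can construct in polynomial time a hypergraph $\widehat L\in\C$ and a flat $F_L$ of $\widehat L$ such that
\begin{itemize}
\item[(i)] $\widehat L/F_L\cong L$;
\item[(ii)] if $F$ is a set of edges of $\widehat L$ and $\widehat L_{V,F}\cong\widehat L_{V,F_L}$, where $V=V(\widehat L)$, then $F=F_L$.
\end{itemize}
In particular, $c(F_L)=|V(L)|$ and
\begin{equation}\label{eq:transfer}
[\widehat L_{V,F_L}]\,S(\widehat L)=\chi(L;-1).
\end{equation}
\end{lem}

\begin{proof}
Let $\C$ be closed under $g$-gluings. Fix $H\in\C$ with an edge $e$ of width $k\geq3$, and put $D=H_e\in\C$. Choose \emph{roots} $r_1,\dots,r_k$, one in each component of $\partial e$. We will glue copies of $D$, and we call the copy of $e$ in each of them its \emph{top}. The tops are exactly the edges of size $|e|$.

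First we build an \emph{arm}. Take copies $D^1,\dots,D^g$ of $D$, and identify the root $r_2$ of $D^i$ with the root $r_1$ of $D^{i+1}$ for $i<g$. At the root $r_3$ of each $D^i$, attach two further copies of $D$ by their roots $r_1$. The \emph{ends} of the arm are the root $r_1$ of $D^1$ and the root $r_2$ of $D^g$. The arm is connected and belongs to $\C$. Its ends are at distance $g$, and each end lies in exactly one top. Every top of the arm contains a vertex that lies in three tops of the arm.

Now start with the vertices of $L$ and no edges. For each edge $\{v_1,v_2,v_3\}$ of $L$, listed in some order, add a disjoint copy of $D$, called a \emph{hub}. For $i=1,\dots,k$, join the root $r_i$ of this hub to $v_{\min(i,3)}$ by a new arm having these two vertices as its ends. Let $\widehat L$ be the result.

The disjoint union of the hubs and the vertices of $L$ belongs to $\C$. Add the arms to it one at a time. At each stage, a chain of edges from a hub to a vertex of $L$ must traverse an arm from end to end, so it has at least $g$ edges. Each addition is therefore a $g$-gluing, and $\widehat L\in\C$.

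Let $F_L$ consist of all edges of $\widehat L$ except the tops of the hubs. Then $\widehat L_{V,F_L}$ has one component for each vertex $v$ of $L$. It consists of $v$, the arms ending at $v$, and the copies of components of $\partial e$ in the hubs that contain the other ends of these arms. The top of the hub for $\{v_1,v_2,v_3\}$ meets exactly the components of $v_1$, $v_2$ and $v_3$. Hence $F_L$ is a flat and (i) holds.

In $\widehat L_{V,F_L}$, every edge of size $|e|$ contains a vertex lying in at least three edges of size $|e|$. If $\widehat L_{V,F}\cong\widehat L_{V,F_L}$, then the same is true in $\widehat L_{V,F}$. But a vertex of a hub lies in at most two tops of $\widehat L$. So $F$ contains no top of a hub, that is, $F\subseteq F_L$. Since $|F|=|F_L|$, we obtain (ii). Equation~\eqref{eq:transfer} follows from (i), (ii) and Lemma~\ref{lem:coef}.
\end{proof}

\subsection{Cones and Boolean formulas}

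For a graph $G$ on $n$ vertices, the \emph{cone} $G^\bullet$ is the $3$-uniform hypergraph with one new vertex $o$ and with an edge $\{o,u,v\}$ for each edge $uv$ of $G$. A coloring of $G^\bullet$ is proper exactly when the vertices of $G$ that have the color of $o$ form a stable set. Hence $\chi(G^\bullet;t)=t\sum_U(t-1)^{n-|U|}$, summed over the stable sets $U$ of $G$. This is~\cite[Theorem 1]{ZD}. At $t=-1$ it becomes
\begin{equation}\label{eq:cone}
\chi(G^\bullet;-1)=-(-2)^n I(G),\qquad\text{where}\quad I(G)=\sum_{U\text{ stable}}\left(-\tfrac12\right)^{|U|}.
\end{equation}
To \emph{attach} $K_q$ to a vertex $u$ means to add a new copy of $K_q$ and join all its vertices to $u$. In the sum $I(G)$, this multiplies the terms with $u\notin U$ by $1-q/2$ and leaves the terms with $u\in U$ unchanged.

Let $\varphi$ be a Boolean formula in conjunctive normal form in the variables $x_1,\dots,x_n$, with $n\geq1$. Let $\sigma(\varphi)$ be the number of satisfying assignments with $x_1$ true, minus the number with $x_1$ false.

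\begin{lem}\label{lem:encode}
From $\varphi$ one can construct in polynomial time a graph $G_\varphi$, with an even number of vertices, such that $\chi(G_\varphi^\bullet;-1)=2^j\sigma(\varphi)$ for some integer $j\geq0$.
\end{lem}

\begin{proof}
Let $G_0$ have a triangle on vertices $x_i,\bar x_i,y_i$ for each variable, and one vertex for each clause, adjacent to the literals of that clause. Let $N$ be the number of vertices of $G_0$. Let $M$ consist of $\bar x_1$, the vertices $y_i$ and the clause vertices, so that exactly $2n-1$ vertices lie outside $M$. Form $G_\varphi$ by attaching $K_1$ to every vertex of $G_0$, and also attaching $K_4$ to every vertex outside $M$. Then $G_\varphi$ has $N'=2N+4(2n-1)$ vertices.

Write $I(G_\varphi)$ as a sum over the stable sets $U$ of $G_0$. A vertex of $M$ contributes the factor $-\frac12$ if it is in $U$, and $\frac12$ if it is not. A vertex outside $M$ contributes $-\frac12$ in both cases. Thus
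$$
I(G_\varphi)=-2^{-N}\sum_{U\text{ stable in }G_0}(-1)^{|U\cap M|}.
$$

Group the terms by the set $\Lambda$ of literals in $U$, which contains no complementary pair. The vertices $y_i$ and the clause vertices are pairwise nonadjacent. Each of them contributes the factor $1$ if it has a neighbor in $\Lambda$, and $1-1=0$ otherwise. The sets $\Lambda$ that survive contain one literal of each variable and meet every clause, so they are the satisfying assignments. Such a set has sign $-1$ exactly when $\bar x_1\in\Lambda$. Hence $I(G_\varphi)=-2^{-N}\sigma(\varphi)$. As $N'$ is even, \eqref{eq:cone} gives $\chi(G_\varphi^\bullet;-1)=2^{N'-N}\sigma(\varphi)$.
\end{proof}

For every $f\in\GapP$ there is a polynomial-time map $z\mapsto\varphi_z$ with $\sigma(\varphi_z)=f(z)$. To see this, write $f=f_1-f_0$ with $f_0,f_1\in\SP$, and let $x_1$ select which of the two kinds of witness is checked. Then apply the Cook--Levin reduction in the form that preserves the number of witnesses~\cite{AB}.

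\begin{thm}\label{thm:hard}
Let $\C$ be an admissible class with a member that is not flag. For every $f\in\GapP$ there is a polynomial-time map $z\mapsto(H,J)$, with $H\in\C$, such that $[J]S(H)$ is $f(z)$ times a power of two. Consequently, for $H\in\C$, deciding whether $[J]S(H)>0$ is $\PP$-hard, and deciding whether $[J]S(H)=0$ is $\CEP$-hard. For arbitrary hypergraphs, these two problems belong to $\PP$ and $\CEP$, respectively.
\end{thm}

\begin{proof}
Take $L=G_{\varphi_z}^\bullet$, $H=\widehat L$ and $J=\widehat L_{V,F_L}$, and apply Lemmas~\ref{lem:transfer} and~\ref{lem:encode}. For the last statement, \eqref{eq:tak} shows that $|\mathrm{Aut}(J)|\cdot[J]S(H)$ is the sum of $(-1)^\ell$ over all pairs consisting of an ordered partition $(V_1,\dots,V_\ell)$ and an isomorphism $H_{V_1}\uplus\cdots\uplus H_{V_\ell}\to J$. This is a $\GapP$ function of $(H,J)$, and it has the same sign as $[J]S(H)$.
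\end{proof}

If $\CEP\subseteq\coNP$, then the polynomial hierarchy collapses to its second level; see~\cite{IPP}. So we obtain the following analogue of the main result of~\cite{IPP}.

\begin{cor}\label{cor:abs}
Let $\C$ be as in Theorem~\ref{thm:hard}. If some function in $\SP$ equals $|[J]S(H)|$ for all $H\in\C$ and all $J$, then the polynomial hierarchy collapses to its second level.
\end{cor}

\begin{proof}
A function in $\SP$ is nonzero exactly on a language in $\NP$. Theorem~\ref{thm:hard} then gives $\CEP\subseteq\coNP$.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:flag}, (a) implies (b). Also (b) implies (c) and (d), because every graph has an acyclic orientation. Under (a), formula~\eqref{eq:flag} has the form~\eqref{eq:cf} with $W(H)=\F(H)$, and it is clearly verifiable. It is also definable: $F$ is a flat if and only if, for every edge $e\notin F$, some set of vertices splits $e$ and splits no edge of $F$. Here a set \emph{splits} an edge if the edge meets both the set and its complement.

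From now on suppose that (a) fails. We must show that (c), (d) and (e) fail, and that a verifiable formula exists exactly when $\NP=\PP$.

\medskip\noindent\emph{Signs and vanishing.}
Apply Lemma~\ref{lem:transfer} to $L=G_\varphi^\bullet$. By Lemma~\ref{lem:encode}, $c(F_L)$ is odd and the coefficient~\eqref{eq:transfer} has the sign of $\sigma(\varphi)$. Taking $\varphi=x_1$ refutes (c), and taking $\varphi=x_1\wedge\bar x_1$ refutes (d).

\medskip\noindent\emph{Definable formulas.}
Let $\omega$ be a nonempty word in the letters $\mathtt a$ and $\mathtt b$. Starting from one vertex $u$, form a graph $G_\omega$ by attaching to $u$ a copy of $K_1$ for each $\mathtt a$ and a copy of $K_6$ for each $\mathtt b$. If $\mathtt a$ occurs $i$ times and $\mathtt b$ occurs $j$ times, then
$$
I(G_\omega)=2^{-i}(-2)^j-\tfrac12 .
$$
This vanishes exactly when $j$ is even and $i=j+1$. Let $H_\omega$ and $F_\omega$ be the hypergraph and the flat that Lemma~\ref{lem:transfer} assigns to $G_\omega^\bullet$, where the same choices are made for equal letters.

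Suppose that $\theta$ defines a cancellation-free formula for $\C$. There is no cancellation in~\eqref{eq:cf}, so part (ii) of Lemma~\ref{lem:transfer} shows that
\begin{equation}\label{eq:sentence}
\exists X_1\cdots\exists X_r\ \theta(F_\omega,X_1,\dots,X_r)
\end{equation}
holds in $H_\omega$, under any order, if and only if the coefficient of $(H_\omega)_{V,F_\omega}$ in $S(H_\omega)$ is nonzero. By~\eqref{eq:transfer} and~\eqref{eq:cone}, this means that $I(G_\omega)\neq0$.

The construction in Lemma~\ref{lem:transfer} treats each edge separately. So $H_\omega$ is a union of pieces, one for each position of $\omega$, which share only the vertices $o$ and $u$. Each piece, together with its part of $F_\omega$, is determined by its letter. Order the vertices and edges of $H_\omega$ by listing $o$ and $u$ first and then the remaining elements piece by piece, using a fixed internal order for each letter.

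Let $N$ bound the number of vertices and edges in a piece. An element other than $o$ and $u$ is specified by a position and an index at most $N$. A set of elements is therefore specified by $N$ sets of positions and two bits. Incidence, order, and membership in $V$ or $F_\omega$ depend only on the indices, the letters and the relative order of the positions involved. Hence~\eqref{eq:sentence} translates into a fixed monadic second-order sentence about the word $\omega$.

The B\"uchi--Elgot--Trakhtenbrot theorem~\cite{Bu} states that the words satisfying such a sentence form a regular language. So the nonempty words with $I(G_\omega)=0$ form a regular language. Its intersection with $\mathtt a^*\mathtt b^*$ is $\{\mathtt a^{j+1}\mathtt b^j: j\text{ even}\}$, which is not regular by the pumping lemma. This contradiction refutes (e).

\medskip\noindent\emph{Verifiable formulas.}
Suppose that $\C$ has a verifiable formula. For $H\in\C$, we have $[J]S(H)>0$ if and only if there exist $w\in W(H)$ with $\varepsilon(w)=1$ and an isomorphism $J(w)\to J$. These data have polynomial size and can be checked in polynomial time. Theorem~\ref{thm:hard} gives $\PP\subseteq\NP$, so $\NP=\PP$.

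Conversely, suppose that $\NP=\PP$. By the proof of Theorem~\ref{thm:hard}, the language $\{(H,J):\varepsilon\cdot[J]S(H)>0\}$ is then in $\NP$ for $\varepsilon=1$ and for $\varepsilon=-1$. Let $W(H)$ consist of the triples $w=(F,\varepsilon,\gamma)$, where $F\subseteq E$ and $\gamma$ is a certificate that $\varepsilon\cdot[H_{V,F}]S(H)>0$. Put $J(w)=H_{V,F}$ and $\varepsilon(w)=\varepsilon$. Let $m(w)$ be $|[J(w)]S(H)|$ divided by the number of $w'\in W(H)$ with $J(w')\cong J(w)$. This is a verifiable cancellation-free formula.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} does not classify classes that are not admissible, and gluing along one vertex would not suffice for its conclusion. Consider the $4$-uniform hypergraphs whose incidence graphs are forests. This class is closed under induced subhypergraphs and under gluing along at most one vertex, and its edges have width four. Every $F\subseteq E$ is a flat, with $c(F)=c(E)+3|E\setminus F|$ and $\chi(H/F;t)=t^{c(E)}(t^3-1)^{|E\setminus F|}$. So Lemma~\ref{lem:coef} gives
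$$
S(H)=\sum_{F\subseteq E}(-1)^{c(F)}\,2^{|E\setminus F|}\,H_{V,F},
$$
which is cancellation-free, definable and verifiable.
\end{rem}

\section{Colorings of simplicial complexes}\label{sec:color}

For a simplicial complex $\Gamma$, the \emph{$s$-chromatic polynomial} $\chi_s(\Gamma;t)$ counts the colorings with $t$ colors that have no monochromatic face of dimension $s$. In~\cite[Theorem 7]{BHM}, the value $\chi_s(\Gamma;-1)$ is written as a signed sum over flats. For $s=1$ that sum reduces to~\eqref{eq:stanley}. We show that for every larger $s$ the cancellation is unavoidable, in the sense of Corollary~\ref{cor:abs}.

\begin{thm}
Fix $s\geq2$. For simplicial complexes $\Gamma$ of dimension at most $s$, deciding whether $\chi_s(\Gamma;-1)>0$ is $\PP$-complete, and deciding whether $\chi_s(\Gamma;-1)=0$ is $\CEP$-complete. In particular, $|\chi_s(\Gamma;-1)|$ is not in $\SP$ unless the polynomial hierarchy collapses to its second level.
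\end{thm}

\begin{proof}
As in Lemma~\ref{lem:coef}, $\chi_s(\Gamma;-1)$ is a signed count of surjective colorings, so it is in $\GapP$. An $(s+1)$-uniform hypergraph $L$ generates a complex $\Gamma$ on the same vertices with $\chi_s(\Gamma;t)=\chi(L;t)$. By Lemma~\ref{lem:encode}, it suffices to turn a cone $L$ into an $(s+1)$-uniform hypergraph whose chromatic polynomial at $-1$ is a positive multiple of $\chi(L;-1)$. For $s=2$ there is nothing to do.

For $s=3$, form $L'$ by inserting one new vertex $p$ into all the edges of $L$, and then adding six new vertices and the four edges
$$
\{o,a,b,c'\},\qquad\{o,a,c,b'\},\qquad\{o,b,c,a'\},\qquad\{o,p,a,b\}.
$$
Fix the colors of $o$ and $p$. We count the colorings of the six vertices that are proper on these four edges, according to how many of $a,b,c$ have the color of $o$. If $o$ and $p$ have different colors, the count is
$$
A(t)=(t-1)^3t^3+3(t-1)^2t^3+3(t-1)^2t^2+(t-1)^3 .
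$$
If they have the same color, then $a$ and $b$ may not both have that color, and the count is $B(t)=A(t)-(t-1)^2t^2-(t-1)^3$. Every edge of $L$ contains $o$, so
$$
\chi(L';t)=B(t)\,\chi(L;t)+A(t)\,(t-1)\,t^{|V(L)|}.
$$
Since $A(-1)=0$ and $B(-1)=4$, we get $\chi(L';-1)=4\chi(L;-1)$.

Finally, let $H'$ be obtained from any hypergraph $H$ by inserting two new vertices into one edge $e$. Then $\chi(H';t)=\chi(H;t)+(t^2-1)\chi(H_{V,E\setminus\{e\}};t)$, so the value at $-1$ is unchanged. Doing this to every edge, with new vertices each time, passes from $s$ to $s+2$.
\end{proof}

\begin{thebibliography}{BGGS}

\bibitem[AA]{AA} M. Aguiar and F. Ardila. Hopf monoids and generalized permutahedra. arXiv:1709.07504.

\bibitem[AB]{AB} S. Arora and B. Barak. \emph{Computational Complexity: A Modern Approach}. Cambridge University Press, 2009.

\bibitem[BB]{BB} C. Benedetti and N. Bergeron. Cancelation free formula for the antipode of linearized Hopf monoid. arXiv:1611.01657.

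\bibitem[BBM]{BBM} C. Benedetti, N. Bergeron, and J. Machacek. Hypergraphic polytopes: combinatorial properties and antipode. arXiv:1712.08848.

\bibitem[BHM]{BHM} C. Benedetti, J. Hallam, and J. Machacek. Combinatorial Hopf algebras of simplicial complexes. \emph{SIAM J. Discrete Math.}, 30(3):1737--1757, 2016. arXiv:1505.04458.

\bibitem[BS]{BS} C. Benedetti and B. E. Sagan. Antipodes and involutions. \emph{J. Combin. Theory Ser. A}, 148:275--315, 2017.

\bibitem[BGGS]{BGGS} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg, and D. \v{S}tefankovi\v{c}. Inapproximability of the independent set polynomial in the complex plane. arXiv:1711.00282.

\bibitem[B\"u]{Bu} J. R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem[FFK]{FFK} S. Fenner, L. Fortnow, and S. Kurtz. Gap-definable counting classes. \emph{J. Comput. System Sci.}, 48(1):116--148, 1994.

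\bibitem[Fo23]{F23} L. Foissy. Hopf algebraic structures on hypergraphs and multi-complexes. arXiv:2304.00810.

\bibitem[Fo26]{F26} L. Foissy. Combinatorial twisted bialgebras and combinatorial twisted double bialgebras. arXiv:2610.06256.

\bibitem[GJ]{GJ} L. A. Goldberg and M. Jerrum. The complexity of computing the sign of the Tutte polynomial. arXiv:1202.0313.

\bibitem[GSJ]{GSJ} V. Gruji\'c, T. Stojadinovi\'c, and D. Joji\'c. Generalized Dehn--Sommerville relations for hypergraphs. arXiv:1402.0421.

\bibitem[HM]{HM} B. Humpert and J. L. Martin. The incidence Hopf algebra of graphs. \emph{SIAM J. Discrete Math.}, 26(2):555--570, 2012.

\bibitem[IPP]{IPP} C. Ikenmeyer, I. Pak, and G. Panova. Positivity of the symmetric group characters is as hard as the polynomial time hierarchy. arXiv:2207.05423.

\bibitem[KM]{KM} T. Kotek and J. A. Makowsky. Connection matrices and the definability of graph parameters. arXiv:1308.3654.

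\bibitem[PRW]{PRW} A. Postnikov, V. Reiner, and L. Williams. Faces of generalized permutohedra. \emph{Doc. Math.}, 13:207--273, 2008.

\bibitem[RS]{RS} B. H. Roune and E. S\'aenz de Cabez\'on. Complexity and algorithms for Euler characteristic of simplicial complexes. arXiv:1112.4523.

\bibitem[Sta]{Sta} R. P. Stanley. Acyclic orientations of graphs. \emph{Discrete Math.}, 5:171--178, 1973.

\bibitem[Tak]{Tak} M. Takeuchi. Free Hopf algebras generated by coalgebras. \emph{J. Math. Soc. Japan}, 23:561--582, 1971.

\bibitem[ZD]{ZD} R. Zhang and F. Dong. Properties of chromatic polynomials of hypergraphs not held for chromatic polynomials of graphs. arXiv:1611.04245.

\end{thebibliography}

\end{document}
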